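\documentclass[11pt]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\Bzero}{\mathbf{0}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
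\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\sfill}{sfill}

\begin{document}

\title[Completing the quantum alcove model]{A completion of the quantum alcove model and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum alcove model of Lenart and Lubovsky is known to describe tensor products of column shape Kirillov-Reshetikhin crystals of untwisted affine type, except for the last arrow of each $0$-string. We extend it to a model for the entire crystal, valid for every $\lambda$-chain and every affine type, twisted types included. The identification with the crystal is canonical, and we give explicit rules for the missing arrows. As applications, a composite of quantum Yang-Baxter moves depends only on its endpoints, these moves realize the combinatorial $R$-matrix with no perfectness assumption, and the height statistic computes the energy in all affine types. In types $A$ and $C$, the canonical identification is the filling map.
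\end{abstract}

\maketitle

\section{Introduction}

The {\em alcove model} of Lenart and Postnikov \cite{LP} describes Kashiwara's highest weight {\em crystals} by foldings of a gallery of alcoves, called a $\lambda$-chain. It is a relative of the {\em Littelmann path model} \cite{Lit} and of the {\em LS-galleries} of \cite{GL}. By replacing the Bruhat order with the {\em quantum Bruhat graph} \cite{BFP}, Lenart and Lubovsky \cite{LL1} obtained the {\em quantum alcove model}. For particular $\lambda$-chains in types $A$ and $C$, they identified it with a subgraph of a tensor product $B$ of column shape {\em Kirillov-Reshetikhin (KR) crystals}. This subgraph consists of the {\em dual Demazure arrows}, which means that the last arrow of every $0$-string is deleted. The same subgraph was realized in all untwisted types in \cite{LNSSS2} for lex $\lambda$-chains, and in \cite{LL2} for all $\lambda$-chains, by means of {\em quantum Yang-Baxter moves}. Bijections with tableaux in types $B$ and $D$ are given in \cite{BLS}.

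These results leave three questions open. The first is to realize the remaining $0$-arrows, a problem raised in \cite[Section 3.4]{LL1} and in \cite[Section 3]{LL2}. The second arises because the dual Demazure subgraph may be disconnected when a tensor factor is not perfect. It was predicted in \cite{LL1} that, even then, all sequences of moves between two $\lambda$-chains give the same bijection, and that the moves realize the {\em combinatorial $R$-matrix}. The latter statement is proved in \cite{LL2} only in the perfect case. The third question concerns the twisted types. There, path models for $B$ are available \cite{NS05,Nom}, and so are alcove formulas for Macdonald polynomials at $t=0$ \cite{OS}, but we know of no crystal isomorphism between an alcove model and $B$.

In this paper we answer all three questions. We let the path in the quantum Bruhat graph start at an arbitrary element $w$ of the Weyl group, as in \cite{LNS,KLN}, and we treat $w$ as one more letter in the signature rule. The crystal operators may then change $w$. Our main result, Theorem \ref{thm:main}, identifies the resulting colored graph with $\W\otimes B$, where $\W$ is a simple colored graph on the Weyl group. This graph is connected whether or not the factors are perfect, and so the identification is unique. It gives a canonical bijection between the quantum alcove model and $B$, for every affine type and every $\lambda$-chain.

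Theorem \ref{thm:missing} expresses all the arrows of $B$ inside the model, as explicit composites of elementary changes of the folding positions. For chains which begin with all the hyperplanes through the origin, a single application of the signature rule suffices (Theorem \ref{thm:standard}). The two predictions above are confirmed in Theorem \ref{thm:yb} and Corollary \ref{cor:R}. The energy formula of \cite{LNSSS2} is extended to the twisted types in Theorem \ref{thm:energy}. In the last section we show that the filling maps of \cite{Len12,LL1} in types $A$ and $C$ are our canonical bijection, as was also expected in \cite{LL1}.

The proofs are type-independent, and they do not use the isomorphism theorems of \cite{LNSSS2,LL2}. Several ingredients come from earlier work. The way in which the operators change a folding, and the forgetful map to paths, are adapted from \cite{LP,LL1,LNSSS2}. Yang-Baxter moves originate in \cite{Len07}. The connectivity argument follows Akasaka and Kashiwara \cite{AK}. In finite type, operators which change the initial direction of a gallery appear in \cite{GL}; see also \cite{Wang}. We do not treat KR crystals with several columns, nor non-dominant weights, for which conjectures are proposed in \cite{KLN}.

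\section{Background}

Let $\mathfrak g$ be an affine Kac-Moody algebra, with nodes $0,1,\ldots,r$ numbered as in \cite{Kac}, and let $I:=\{1,\ldots,r\}$. The letter $p$ always denotes one of the $r+1$ nodes. We write $\ha_p$ for the simple roots, $\delta$ for the null root, and $\widehat W$ for the Weyl group. Let $V$ be the real span of the level zero weights, modulo $\delta$. The image in $V$ of a real root $a$ is denoted by $\bar a$, and that of $\ha_p$ by $\alpha_p$. These images form a finite root system $\Phi$, whose positive part $\Phi^+$ is determined by $\alpha_1,\ldots,\alpha_r$. It is reduced, except in type $A_{2r}^{(2)}$, where it has type $BC_r$. For $S\subseteq I$, let $\Phi_S$ be the set of roots in the real span of the $\alpha_i$ with $i\in S$.

The Weyl group of $\Phi$ is $W=\langle s_i: i\in I\rangle\subset\widehat W$, with length function $\ell$ and parabolic subgroups $W_S$. We denote the projection $\widehat W\to W$ by $y\mapsto\bar y$, but we write $s_0$ for $\bar s_0$ when no confusion is possible. The kernel consists of the translations $\tr_\xi: a\mapsto a-\inner{\bar a}{\xi}\delta$, where $\xi$ runs over a lattice spanning $V^*$. The {\em weight lattice} is
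\[
\Lambda:=\{\nu\in V:\ \inner{\nu}{\alpha^\vee}\in\Z\text{ for all }\alpha\in\Phi\},
\]
with fundamental weights $\omega_i$, $i\in I$. We call $p$ an {\em ascent} of $w\in W$ if $w^{-1}\alpha_p>0$, and a {\em descent} otherwise.

We define the quantum Bruhat graph through the semi-infinite length, cf. \cite{LNSSS1,INS}. For $y\in\widehat W$, let $\Inv(y)$ be the set of positive real roots $c$ with $yc<0$, and let $L(y):=\sum_{c\in\Inv(y)}\sgn(\bar c)$. Comparing inversion sets gives $L(s_py)=L(y)+\sgn(\bar y^{-1}\alpha_p)$. By iteration along a reduced word,
\begin{equation}\label{eq:cocycle}
L(y'y)-L(y)=\sum_{c\in\Inv(y')}\sgn(\bar y^{-1}\bar c).
\end{equation}
Let $w\in W$, and let $a$ be a positive real root with $\beta:=w^{-1}\bar a>0$. Put $d(w,a):=L(s_ay)-L(y)$, where $\bar y=w$; by \eqref{eq:cocycle}, the choice of $y$ does not matter. The involution $c\mapsto -s_ac$ of $\Inv(s_a)$ fixes only $a$, and $c-s_ac$ is a positive multiple of $a$. Hence each of its two-element orbits contains a root $c$ with $w^{-1}\bar c>0$. It follows that
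\begin{equation}\label{eq:positive}
d(w,a)\ge 1,
\end{equation}
with equality exactly when no orbit contains two such roots. In the case of equality, the {\em quantum Bruhat graph} has an edge $w\xrightarrow{\beta}ws_\beta$, with {\em label} $\beta$ and {\em root} $a$.

In the untwisted types, the following properties are known \cite{LNSSS1}.

\begin{lemma}\label{lem:diamond}
Let $w\in W$.
\begin{enumerate}
\item[(1)] If $p$ is an ascent of $w$, there is an edge $w\to s_pw$ with root $\ha_p$ and label $w^{-1}\alpha_p$.
\item[(2)] Let $w\to w'$ be an edge with root $a$ and label $\beta$. If $p$ is an ascent of $w$ and a descent of $w'$, then $a=\ha_p$. If $p$ is an ascent of both or a descent of both, there is an edge $s_pw\to s_pw'$ with root $s_pa$ and label $\beta$.
\item[(3)] An edge is determined by its endpoints. For each $i\in I$, there is an edge $w\to ws_i$.
\end{enumerate}
\end{lemma}

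\begin{proof}
Part (1) is clear. If $a\ne\ha_p$, then $s_pa>0$ and
\[
d(s_pw,s_pa)=1+\sgn(w'^{-1}\alpha_p)-\sgn(w^{-1}\alpha_p).
\]
Together with \eqref{eq:positive}, this proves (2).

Call a positive real root $a$ {\em minimal} if there is no positive real root $c=\kappa a-\kappa'\delta$ with $\kappa,\kappa'>0$. Each ray spanned by an element of $\Phi$ contains the image of exactly one minimal root. If $c$ is as above, then $-s_ac=\kappa a+\kappa'\delta$ is positive, and the orbit $\{c,-s_ac\}$ shows that $d(w,a)>1$. So the root of an edge is minimal, which proves the first claim in (3).

Now let $a$ be minimal with $w^{-1}\bar a\in\R_{>0}\alpha_i$. If both roots of an orbit had positive image under $c\mapsto w^{-1}\bar c$, these images would lie in $\R_{>0}\alpha_i$, because their sum does. The two roots would be $\kappa_1a+\kappa'\delta$ and $\kappa_2a-\kappa'\delta$ with $\kappa_1,\kappa_2>0$ and $\kappa'\neq0$, contradicting minimality. Thus $d(w,a)=1$.
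\end{proof}

The next statement shows that, in the untwisted types, our graph is the usual one. For the twisted types, compare \cite{OS,Nom}.

\begin{proposition}\label{prop:explicit}
The edges $w\xrightarrow{\beta}ws_\beta$ are of the following two kinds.
\begin{enumerate}
\item[(1)] We have $\beta\in W\{\alpha_1,\ldots,\alpha_r\}$ and $\ell(ws_\beta)=\ell(w)+1$.
\item[(2)] The root $\beta$ is indivisible, and $\ell(ws_\beta)=\ell(w)+1-2n_\beta$. Here $n_\beta=\hgt(\beta^\vee)$ in the untwisted types, while in the twisted types $n_\beta$ is the height of $\beta$ in the system of indivisible roots.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be minimal and $\beta=w^{-1}\bar a>0$. If $\bar a>0$, then $a$ is in the span of $\ha_1,\ldots,\ha_r$. Since $L=\ell$ on $W$, we get (1). If $\bar a<0$, we use the list of real roots \cite[Proposition 6.3]{Kac}. It shows that $\beta$ is indivisible and that $s_aw=ws_\beta \tr^\beta$, for a translation $\tr^\beta$ depending linearly on $\beta^\vee$ in the untwisted types, and on $\beta$ in the twisted types. By \eqref{eq:cocycle}, $L$ is additive on translations, and $d(w,a)=\ell(ws_\beta)+L(\tr^\beta)-\ell(w)$. The edges $s_i\to 1$ show that $L(\tr^\beta)=2$ when $s_\beta=s_i$. Hence $L(\tr^\beta)=2n_\beta$.
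\end{proof}

Let $\W$ be the colored graph on $W$ with an arrow $w\to s_pw$ of color $p$ whenever $p$ is an ascent of $w$. The {\em label} of this arrow is $w^{-1}\alpha_p$.

\begin{lemma}\label{lem:walk}
The graph $\W$ is strongly connected. For $w\in W$ and $S\subseteq I$, there is a closed directed walk at $w$ whose set of labels is $\Phi^+\setminus\Phi_S$.
\end{lemma}

\begin{proof}
Suppose that $y=s_{p_N}\cdots s_{p_1}$ is reduced, and that $w^{-1}\bar c>0$ for all $c\in\Inv(y)$. Then $p_1,\ldots,p_N$ are the colors of a walk from $w$ to $\bar yw$, whose labels are the roots $w^{-1}\bar c$. For the second claim, take $y=\tr_\xi$, where $\inner{w\alpha_i}{\xi}$ is zero for $i\in S$ and large for $i\in I\setminus S$. For the first, take $S=\emptyset$ and $y=v\tr_\xi$, with $v\in W$ arbitrary.
\end{proof}

\subsection{Kirillov-Reshetikhin (KR) crystals}

We use the usual notation $e_p,f_p,\varepsilon_p,\varphi_p,\wt$ for crystals, and the following {\em signature rule}. In a word in the letters $\pm$, cancel adjacent pairs $-+$ as long as possible; the result is the {\em reduced} word. The operator $f$ changes the rightmost surviving $+$ to $-$, and $e$ changes the leftmost surviving $-$ to $+$. If there is no such letter, the result is $\Bzero$. These operators are mutually inverse, and they have two elementary properties.
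\begin{enumerate}
\item[(S1)] The left neighbor of the changed letter, if any, is $+$. Its right neighbor, if any, is $-$.
\item[(S2)] If the changed letter lies in a consecutive subword, then the operator changes the same letter when it is applied to that subword alone.
\end{enumerate}
In a tensor product, each factor $b$ contributes $+^{\varphi_p(b)}-^{\varepsilon_p(b)}$, and $e_p$ and $f_p$ act on the factor containing the changed letter. This is the convention of \cite{LL1}. It also applies to $\W$, where $w$ contributes the single letter $\sgn(w^{-1}\alpha_p)$. Explicitly, in $\W\otimes B$ we have
\begin{equation}\label{eq:WB}
f_p(w\otimes b)=\begin{cases}
s_pw\otimes b&\text{if $p$ is an ascent of $w$ and $\varphi_p(b)=0$,}\\
\Bzero&\text{if $p$ is a descent of $w$ and $\varphi_p(b)\le 1$,}\\
w\otimes f_pb&\text{otherwise.}
\end{cases}
\end{equation}
Thus the arrows inside $1\otimes B$ are exactly the dual Demazure arrows of $B$.

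We also need Littelmann's crystal \cite{Lit} of rational piecewise linear paths $\eta:[0,1]\to V$ from $0$ to a point of $\Lambda$. To match the tensor convention, we conjugate his operators by the reversal $\eta(t)\mapsto\eta(1)-\eta(1-t)$. Put $h:=\inner{\cdot}{\alpha_p^\vee}$, and suppose that $M:=\max h\circ\eta$ is an integer. Then $\varphi_p(\eta)=M$ and $\varepsilon_p(\eta)=M-h(\eta(1))$. If $M\ge1$, we have
\begin{equation}\label{eq:path}
(f_p\eta)(t)=\eta(t)-\max\Big\{0,\ \max_{t'\le t}h(\eta(t'))-M+1\Big\}\,\alpha_p.
\end{equation}

The column shape KR crystal $B^{i,1}$ is the crystal of the level zero fundamental representation indexed by $i\in I$. An element of a crystal is {\em extremal} if it belongs to a set $X$ with the following property: for each $p$, every element of $X$ is at an end of its $p$-string, and the opposite end is also in $X$. The next theorem holds in all affine types.

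\begin{theorem}\label{thm:known}
Let $\lambda=\omega_{i_1}+\cdots+\omega_{i_k}$ and $B=B^{i_1,1}\otimes\cdots\otimes B^{i_k,1}$.
\begin{enumerate}
\item[(1)] {\rm\cite{AK,Kas}} The crystal $B$ is finite and connected. It has a unique element $u_\lambda$ of weight $\lambda$, and every extremal element has its weight in $W\lambda$.
\item[(2)] {\rm\cite{NS05,NS06}} The crystal $B$ is isomorphic to the connected component of the path $t\mapsto t\lambda$.
\end{enumerate}
\end{theorem}

So $B$ depends only on $\lambda$, up to a unique isomorphism, and we denote it by $B_\lambda$. The isomorphism between two orderings of the factors is the {\em combinatorial $R$-matrix}.

\begin{lemma}\label{lem:connected}
The graph $\W\otimes B_\lambda$ is connected.
\end{lemma}

\begin{proof}
Fix a linear form $\zeta$ which is positive on $\Phi^+$. In a given connected component, let $Y$ be the set of elements $w\otimes b$ maximizing $\zeta(w^{-1}\wt(b))$, and let $Y_w$ be its part with first factor $w$. If $p$ is an ascent of $w$, then $f_p^{\max}(w\otimes b)=s_pw\otimes f_p^{\max}b$, and
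\[
(s_pw)^{-1}\wt(f_p^{\max}b)=w^{-1}\wt(b)+\varepsilon_p(b)\,w^{-1}\alpha_p.
\]
Hence $\varepsilon_p(b)=0$ for $w\otimes b\in Y_w$, and $f_p^{\max}$ injects $Y_w$ into $Y_{s_pw}$. As $\W$ is strongly connected, all the $Y_w$ have the same size, so these injections are bijections. Therefore every $b$ occurring in $Y$ is extremal. If $1\otimes b\in Y_1$, then $\varepsilon_i(b)=0$ for all $i\in I$. So $\wt(b)$ is dominant, and $b=u_\lambda$ by Theorem \ref{thm:known} (1). Thus every component contains $1\otimes u_\lambda$.
\end{proof}

\section{The quantum alcove model}

\subsection{\texorpdfstring{$\lambda$}{lambda}-chains and admissible subsets}

The hyperplanes $H_{\alpha,l}:=\{\nu:\inner{\nu}{\alpha^\vee}=l\}$, for $\alpha\in\Phi$ and $l\in\Z$, cut $V$ into {\em alcoves}. The group $\Lambda\rtimes W$ contains the reflections in these hyperplanes. An element with linear part $w$ maps each $H_{\alpha,l}$ to some $H_{w\alpha,l'}$. Let $A_\circ$ be the alcove on which $0<\inner{\nu}{\beta^\vee}<1$ for all $\beta\in\Phi^+$.

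Let $\Gamma=(A_0,\ldots,A_m)$ be a gallery of alcoves, where $A_{j-1}\neq A_j$ have the common wall $H_j$, and let $r_j$ be the reflection in $H_j$. We call $\Gamma$ {\em ascending} if it crosses each wall in the direction of a positive root. For a dominant weight $\lambda$, a {\em $\lambda$-chain} is a minimal gallery from $-A_\circ$ to $\lambda-A_\circ$. It is ascending, and its walls are the $H_{\beta,l}$ with $\beta>0$ and $0\le l<\inner{\lambda}{\beta^\vee}$. (This gallery is the negative of the one in \cite{LL1}.)

Let $\Gamma$ be ascending, and consider a pair $x=(w,J)$ with $w\in W$ and $J\subseteq[m]:=\{1,\ldots,m\}$. Define
\[
g_0:=w,\qquad g_j:=\begin{cases}g_{j-1}r_j&\text{if }j\in J,\\ g_{j-1}&\text{if }j\notin J,\end{cases}
\]
and let $w_j\in W$ be the linear part of $g_j$. The alcoves $g_jA_j$ form the {\em folded gallery}. We call $w$ the {\em initial element} of $x$.

\begin{definition}
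The pair $x$ is {\em admissible} if, for each $j\in J$, the quantum Bruhat graph has an edge $w_{j-1}\xrightarrow{\beta_j}w_j$, and $H_j=H_{\beta_j,l_j}$ for some $l_j\in\Z$. We write $\A(w,\Gamma)$ for the set of admissible pairs with initial element $w$, and $\hA(\Gamma):=\bigsqcup_{w}\A(w,\Gamma)$.
\end{definition}

The condition on $H_j$ is automatic if $\Phi$ is reduced. Suppose that $\Gamma$ is a $\lambda$-chain. For $j\in J$, let $a_j$ be the root of the corresponding edge, and let $\widetilde l_j:=\inner{\lambda}{\beta_j^\vee}-l_j$. The {\em weight} of $x$ is $\mu(x):=g_m(\lambda)$, and $\height(x)$ is the coefficient of $\ha_0$ in $\sum_{j\in J}\widetilde l_ja_j$. In the untwisted types, $\A(1,\Gamma)$ with these statistics is the quantum alcove model of \cite{LL1}.

\begin{example}
In type $A_2^{(2)}$ we may take $V=\R$, $\alpha_1=2$ and $\alpha_0=-1$. The edges are $1\xrightarrow{2}s_1$ and $s_1\xrightarrow{1}1$. The $\omega_1$-chain has the walls $\{0\}$ and $\{\frac12\}$, and the second is not of the form $H_{2,l}$. So the admissible subsets for $w=1$ are $\emptyset$, $\{1\}$ and $\{1,2\}$, of weights $1$, $-1$ and $0$.
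\end{example}

For a wall $H_j=H_{\beta,l}$ of a $\lambda$-chain, put $t_j:=l/\inner{\lambda}{\beta^\vee}\in[0,1)$, so that $t_j\lambda\in H_j$. Also put $t_0:=0$ and $t_{m+1}:=1$. We call the chain {\em straight} if $t_1\le\cdots\le t_m$. The gallery traced by the segment $t\lambda-\nu$, for a small generic $\nu\in A_\circ$, is straight. So are the lex chains of \cite{LP}. In a straight chain, the points $t\lambda$ with $t_j\le t\le t_{j+1}$ are weakly on the same side of every hyperplane as $A_j$, so they lie in the closure of $A_j$. The {\em forgetful map} sends $x$ to the continuous path
\[
\eta_x(t):=g_j(t\lambda)\qquad\text{for }t_j\le t\le t_{j+1}.
\]

A {\em braid move} replaces a segment $A_q,\ldots,A_{q'}$, which goes halfway around a face of codimension two, by the other half. By Tits' theorem, any two minimal galleries with the same ends are related by a sequence of braid moves.

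\subsection{Crystal operators}

Let $\Gamma$ be ascending, let $x\in\hA(\Gamma)$, and fix $p$. Put $\sigma_j:=\sgn(w_j^{-1}\alpha_p)$. We call $j\in[m]$ a {\em $p$-position} if $g_{j-1}H_j=H_{\alpha_p,n}$ for some integer $n$, called the {\em level} of $j$. Equivalently, $H_j=H_{w_{j-1}^{-1}\alpha_p,\,l}$ for some integer $l$. An index $j\in\{0,\ldots,m\}$ is {\em active} if $j=0$, or $j$ is a $p$-position, or $\sigma_j\ne\sigma_{j-1}$. The {\em $p$-signature} of $x$ is the word formed by the $\sigma_j$ with $j$ active.

\begin{definition}\label{def:ops}
Apply $f$ to the $p$-signature of $x=(w,J)$. If the result is $\Bzero$, put $f_px:=\Bzero$. Otherwise, let $k$ be the index of the changed letter, and let $k'$ be the next active index, with $k':=m+1$ if there is none. Put
\[
f_px:=\big(w',\ J\,\triangle\,(\{k,k'\}\cap[m])\big),\qquad\text{where}\quad w':=\begin{cases}s_pw&\text{if }k=0,\\ w&\text{if }k>0,\end{cases}
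\]
and $\triangle$ is the symmetric difference. The operator $e_p$ is defined in the same way, using $e$.
\end{definition}

By Lemma \ref{lem:flip} below, these operators preserve admissibility and are mutually inverse. So $\hA(\Gamma)$ is a colored graph.

\begin{example}\label{ex:running}
We take the running example of \cite{LL1}. In type $A_2^{(1)}$, let $\alpha_{ij}=\varepsilon_i-\varepsilon_j$ and $\lambda=\omega_1+2\omega_2$. Let $\Gamma$ be the chain whose walls are orthogonal to $\alpha_{23},\alpha_{13},\alpha_{23},\alpha_{13},\alpha_{12},\alpha_{13}$, in this order. For $x=(1,\{1,2,3,5\})$, the permutations $w_0,\ldots,w_6$ are
\[
123,\quad132,\quad231,\quad213,\quad213,\quad123,\quad123.
\]
For $p=0$, the active indices are $0,2,3,6$, and the signature is ${-}{+}{-}{-}$. Hence $f_0x=\Bzero$ and $e_0x=(1,\{1,2,5,6\})$.
\end{example}

We now state the main results. They are proved in Section \ref{sec:proofs}.

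\begin{theorem}\label{thm:main}
Let $\mathfrak g$ be of any affine type, let $\lambda$ be dominant, and let $\Gamma$ be any $\lambda$-chain.
\begin{enumerate}
\item[(1)] There is a unique isomorphism of colored graphs $\Psi_\Gamma:\hA(\Gamma)\to\W\otimes B_\lambda$ of the form
\[
\Psi_\Gamma(w,J)=w\otimes\psi_\Gamma(w,J).
\]
In particular, $\psi_\Gamma$ restricts to a bijection $\A(w,\Gamma)\to B_\lambda$ for each $w\in W$.
\item[(2)] If $b=\psi_\Gamma(x)$, then $\wt(b)=\mu(x)$, and the letters of positive index in the $p$-signature of $x$ reduce to $+^{\varphi_p(b)}-^{\varepsilon_p(b)}$.
\item[(3)] If $\Gamma$ is straight, then $\psi_\Gamma$ is the forgetful map.
\item[(4)] Let $\Gamma$ be the concatenation of a $\lambda'$-chain $\Gamma'$, of length $m'$, and the translate by $\lambda'$ of a $\lambda''$-chain $\Gamma''$. Split $J$ accordingly into $J'$ and $J''$. Then, in $B_\lambda=B_{\lambda'}\otimes B_{\lambda''}$,
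\[
\psi_\Gamma(w,J)=\psi_{\Gamma'}(w,J')\otimes\psi_{\Gamma''}(w_{m'},J'').
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:yb}
Let the $\lambda$-chains $\Gamma$ and $\Gamma'$ differ by a braid move on the segment $A_q,\ldots,A_{q'}$.
\begin{enumerate}
\item[(1)] For each $x\in\hA(\Gamma)$, there is exactly one $x'\in\hA(\Gamma')$ such that $w'_j=w_j$ for all $j\le q$ and all $j\ge q'$. The map $x\mapsto x'$, called a quantum Yang-Baxter move, is an isomorphism of colored graphs.
\item[(2)] We have $\Psi_{\Gamma'}(x')=\Psi_\Gamma(x)$. Hence a composite of quantum Yang-Baxter moves depends only on its first and last $\lambda$-chains.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) Let $\mathfrak g$ be untwisted. The arrows inside $\A(1,\Gamma)$ are those of \cite[Section 3.2]{LL1}. Indeed, the $p$-positions form the set $I_{\alpha_p}$ of that paper. By Lemma \ref{lem:levels}, our $k'$ is the first element of $I_{\alpha_p}\cup\{\infty\}$ at which the maximal level is reached, and $k$ is its predecessor. So Theorem \ref{thm:main} and \eqref{eq:WB} recover the isomorphisms of \cite{LL1,LNSSS2,LL2} with the dual Demazure subgraph.

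(2) The moves of \cite{LL2} have the property in Theorem \ref{thm:yb} (1), so they agree with ours. Their existence is usually derived from the shellability of the quantum Bruhat graph \cite{BFP}. Here it will follow from the crystal operators.
\end{remarks}

\subsection{Proofs}\label{sec:proofs}

Until further notice, $\Gamma$ is any ascending gallery. Fix $p$ and put $h:=\inner{\cdot}{\alpha_p^\vee}$. The alcove $g_jA_j$ lies in a strip $n<h<n+1$ with $n\in\Z$. Define $\tau_j:=n+1$ if $\sigma_j=+$, and $\tau_j:=n$ if $\sigma_j=-$.

\begin{lemma}\label{lem:levels}
Let $x\in\hA(\Gamma)$ and $j\in[m]$.
\begin{enumerate}
\item[(1)] If $j$ is a $p$-position, then its level is $\tau_{j-1}$, and $j\in J$ if and only if $\sigma_j\ne\sigma_{j-1}$.
\item[(2)] If $j$ is active and $(\sigma_{j-1},\sigma_j)\ne(-,+)$, then $j$ is a $p$-position.
\item[(3)] The difference $\tau_j-\tau_{j-1}$ equals $\sigma_j$ if $j$ is active, and $0$ otherwise.
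\item[(4)] If $\Gamma$ is a $\lambda$-chain, then $\tau_0=0$ and $\tau_m=h(\mu(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be a $p$-position. Since $\Gamma$ is ascending, $g_{j-1}A_{j-1}$ is just below the wall $g_{j-1}H_j$ if $\sigma_{j-1}=+$, and just above it otherwise. Moreover, $j\in J$ means that $w_j=s_pw_{j-1}$. This gives (1).

In (2), only the case $(\sigma_{j-1},\sigma_j)=(+,-)$ needs proof. By Lemma \ref{lem:diamond} (2), the label of the edge is then $w_{j-1}^{-1}\alpha_p$, so $j$ is a $p$-position by admissibility.

If $j\in J$, then $g_jA_j=g_{j-1}A_{j-1}$, so $\tau$ changes exactly when $\sigma$ does, and then it changes by $\sigma_j$. If $j\notin J$, the folded gallery changes strip exactly when $j$ is a $p$-position, and then it moves in the direction $\sigma_j$. This gives (3).

Finally, (4) follows from $g_0A_0=-wA_\circ$ and $g_mA_m=\mu(x)-w_mA_\circ$.
\end{proof}

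In particular, if $f_px\ne\Bzero$, then $k$ is the first index at which $\tau$ attains its maximum.

\begin{lemma}\label{lem:flip}
Let $x'=f_px$ or $x'=e_px$ be nonzero, and let $k,k'$ be as in Definition \ref{def:ops}.
\begin{enumerate}
\item[(1)] We have $w'_j=s_pw_j$ for $k\le j<k'$, and $w'_j=w_j$ otherwise. The pair $x'$ is admissible and has the same active indices as $x$. Its $p$-signature differs from that of $x$ only in the letter of index $k$. Hence $e_p$ and $f_p$ are mutually inverse.
\item[(2)] The edges which are added or removed have root $\ha_p$. The other edges keep their labels, and each of their roots is either kept or reflected by $s_p$.
\item[(3)] Let $\Gamma$ be a $\lambda$-chain and $x'=f_px$. If $k>0$, then $g'_j$ is $g_j$ followed by the reflection in $H_{\alpha_p,\tau_k-1}$ for $k\le j<k'$, and by the translation by $-\alpha_p$ for $j\ge k'$. Moreover, $\mu(x')=\mu(x)-\alpha_p$. If $k=0$, then $g'_j=s_pg_j$ for $j<k'$, $g'_j=g_j$ for $j\ge k'$, and $\mu(x')=\mu(x)$.
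\end{enumerate}
\end{lemma}

\begin{proof}
By (S1), we have $\sigma_{k-1}=+$ if $k>0$, and $\sigma_{k'}=-$ if $k'\le m$. By Lemma \ref{lem:levels} (2), the elements of $\{k,k'\}\cap[m]$ are $p$-positions. This gives the formula for $w'_j$, and with it the claims about the active indices and the signature.

The sign $\sigma_j$ is constant for $k\le j<k'$. So Lemma \ref{lem:diamond} (2) transports the edges with $k<j<k'$, and preserves their labels. A folding which is added or removed is at a $p$-position, and goes from the sign $+$ to the sign $-$. By Lemma \ref{lem:diamond} (1) it is allowed, and its root is $\ha_p$. This proves (1) and (2).

For (3), let $s$ be the reflection in $H_{\alpha_p,n}$, where $n=\tau_k-1$ if $k>0$, and $n=0$ if $k=0$. Let $s'$ be the reflection in $H_{\alpha_p,\tau_k}$. By Lemma \ref{lem:levels}, we have $g'_j=sg_j$ for $k\le j<k'$, and $g'_j=ss'g_j$ for $j\ge k'$. Now $ss'$ is the translation by $-\alpha_p$ if $k>0$, and the identity if $k=0$. If $k'=m+1$, then $s'$ fixes $\mu(x)$, by Lemma \ref{lem:levels} (4). So $\mu(x')=ss'\mu(x)$ in all cases.
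\end{proof}

If $p$ is an ascent of the initial element $w$ of $x$, we write $F_px:=f_p^{\max}x$. This operator changes all the surviving letters $+$, including the one of index $0$. So $F_px$ has initial element $s_pw$.

\begin{lemma}\label{lem:straighten}
Let $w\in W$ and $S\subseteq I$. Let $p_1,\ldots,p_N$ be the colors of the closed walk in Lemma \ref{lem:walk}, repeated at least $m$ times. For every $x\in\A(w,\Gamma)$, all the edges of $F_{p_N}\cdots F_{p_1}x$ have their labels in $\Phi_S$. In particular, for $S=\emptyset$ the result is $(w,\emptyset)$.
\end{lemma}

\begin{proof}
For $y=(v,J)\in\hA(\Gamma)$, let $j=j(y)$ be the least element of $J$ with $\beta_j\notin\Phi_S$, or $m+1$ if there is none. Let $p$ be an ascent of $v$ with $v^{-1}\alpha_p\notin\Phi_S$. For $n<j$ we have $w_n\in vW_S$, so $\sigma_n=+$. Therefore $F_p$ changes all the letters of index less than $j$. It multiplies $w_0,\ldots,w_{j-1}$ by $s_p$, and it keeps $J\cap[j-1]$ and the corresponding labels.

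Suppose that $j\le m$. If $\sigma_j=+$, then $j$ is inactive, so it stays in $J$ with the same label. If $\sigma_j=-$, then $j$ is removed from $J$. Thus $j(y)$ never decreases along the walk. As long as it is constant, so are $\beta_j$ and $z:=v^{-1}w_{j-1}\in W_S$. The root $z\beta_j$ lies in $\Phi^+\setminus\Phi_S$, so it labels an arrow of the walk. At that arrow $w_{j-1}^{-1}\alpha_p=\beta_j$, and hence $\sigma_j=-$. So each round of the walk increases $j(y)$, until it reaches $m+1$.
\end{proof}

Call a relation $\sim$ between $\hA(\Gamma)$ and $\hA(\Gamma')$ {\em stable} if the following hold whenever $x\sim x'$: the initial elements of $x$ and $x'$ agree; for each $p$, the elements $f_px$ and $f_px'$ are both $\Bzero$ or are related; and the same is true for $e_p$.

\begin{lemma}\label{lem:rigid}
The graph $\hA(\Gamma)$ is connected. There is at most one nonempty stable relation between $\hA(\Gamma)$ and $\hA(\Gamma')$, and such a relation is the graph of an isomorphism.
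\end{lemma}

\begin{proof}
If $p$ is an ascent of $w$, then $F_p(w,\emptyset)=(s_pw,\emptyset)$. So connectivity follows from Lemmas \ref{lem:walk} and \ref{lem:straighten}.

Let $\sim$ be stable. Related elements have the same string lengths. Suppose that $x\sim x'$ and $x\sim x''$. By Lemma \ref{lem:straighten}, one and the same product of operators $f_p$ takes both $x'$ and $x''$ to $(w,\emptyset)$. Hence $x'=x''$. If $\sim$ is nonempty, connectivity shows that every $x$ is related to some $x'$. By symmetry, $\sim$ is the graph of a bijection, which is an isomorphism by stability. The union of two stable relations is stable, and this gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:star}
Suppose that the closures of $A_q,\ldots,A_{q'}$ contain a point $z$, and that $H_{q+1},\ldots,H_{q'}$ are all the hyperplanes through $z$. Consider the letters of the $p$-signature of $x$ with index in $(q,q']$.
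\begin{enumerate}
\item[(1)] If $h(g_qz)\in\Z$, they form a word $(-+)^c\,\sigma_{q'}$ with $c\ge0$.
\item[(2)] Otherwise, they form the empty word if $\sigma_q=\sigma_{q'}$, and the word $+$ if $\sigma_q\ne\sigma_{q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_jz=g_qz$ for $q\le j\le q'$. So every $p$-position in $(q,q']$ has level $n:=h(g_qz)$. In case (2) there is no such position, and the claim follows from Lemma \ref{lem:levels} (2).

In case (1), the point $g_qz$ is in the closure of each $g_jA_j$, so $|\tau_j-n|\le1$. The alcove $A_q$ is on the negative side of every hyperplane through $z$, and $A_{q'}$ is on the positive side. Hence $\tau_q=n$ and $\tau_{q'}=n+\sigma_{q'}$. By Lemma \ref{lem:levels}, a letter $-$ can only take $\tau$ from $n$ to $n-1$. So no letter can follow once $\tau=n+1$, and only $+$ can follow when $\tau=n-1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:yb} (1)}]
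Write $x\sim x'$ if $w_j=w'_j$ for all $j\le q$ and all $j\ge q'$. This relation is nonempty, since $(1,\emptyset)\sim(1,\emptyset)$. By Lemma \ref{lem:rigid}, it suffices to show that it is stable.

Let $x\sim x'$. Their active indices and letters outside $(q,q']$ agree. Apply Lemma \ref{lem:star}, with $z$ in the relative interior of the face of codimension two. Either both signatures have no letter in $(q,q']$, or both have there a word of the form $(-+)^c\sigma_{q'}$, possibly with different values of $c$. So the reduced signatures agree. Moreover, $f_p$ changes in both the same letter outside $(q,q']$, or changes in both the last letter inside it. By Lemma \ref{lem:flip} (1), the indices $j\le q$ and $j\ge q'$ for which $w_j$ is multiplied by $s_p$ are the same for $x$ and $x'$. Thus $f_px\sim f_px'$, unless both are $\Bzero$. The same argument applies to $e_p$.
\end{proof}

This proof shows that a quantum Yang-Baxter move preserves the reduced word of the letters of positive index. It also preserves $\mu$. Indeed, $g_q^{-1}g_{q'}$ fixes $z$, so it is determined by its linear part.

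\begin{lemma}\label{lem:forget}
Let $\Gamma$ be a straight $\lambda$-chain. The letters of positive index in the $p$-signature of $x$ reduce to $+^{\varphi_p(\eta_x)}-^{\varepsilon_p(\eta_x)}$. The map $\Theta:x=(w,J)\mapsto w\otimes\eta_x$ commutes with all $e_p$ and $f_p$.
\end{lemma}

\begin{proof}
Write $\eta:=\eta_x$ and $M:=\max_j\tau_j$. By Lemma \ref{lem:levels}, the letters of positive index reduce to $+^M-^{M-h(\mu(x))}$.

On $[t_j,t_{j+1}]$, the path $\eta$ lies in the closure of $g_jA_j$ and has velocity $w_j\lambda$. If $\sigma_j=+$, then $h\circ\eta$ is weakly increasing there and is at most $\tau_j$. If $\sigma_j=-$, it is weakly decreasing. By induction on $j$,
\begin{equation}\label{eq:bound}
h(\eta(t))\le\max(\tau_0,\ldots,\tau_j)\qquad\text{for }t\le t_{j+1}.
\end{equation}
Let $k$ be the first index with $\tau_k=M$, and let $k'$ be the next active index, or $m+1$. If $\sigma_k=+$, then $k'$ is either a $p$-position of level $M$ or $m+1$. In both cases $h(\eta(t_{k'}))=M$. If $\sigma_k=-$, then $k=0$ and $M=0=h(\eta(0))$. Hence $\max h\circ\eta=M$. This proves the first claim, and shows that $x$ and $\Theta(x)$ have the same string lengths.

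It remains to check that $\Theta(f_px)=f_p\Theta(x)$ when $f_px\ne\Bzero$. Then $f_p$ changes the letter of index $k$, and $h\circ\eta$ is weakly increasing on $[t_k,t_{k'}]$.

If $k=0$, then $M=0$, and $h\circ\eta$ vanishes on $[0,t_{k'}]$. By Lemma \ref{lem:flip} (3), the path does not change, while $w$ becomes $s_pw$. This agrees with \eqref{eq:WB}.

If $k>0$, then $k$ is a $p$-position of level $M-1$, so $h(\eta(t_k))=M-1$. By \eqref{eq:bound}, we have $h\circ\eta\le M-1$ on $[0,t_k]$. Therefore \eqref{eq:path} fixes $\eta$ on $[0,t_k]$, reflects it in $H_{\alpha_p,M-1}$ on $[t_k,t_{k'}]$, and translates it by $-\alpha_p$ afterwards. By Lemma \ref{lem:flip} (3), the result is $\eta_{f_px}$.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:yb} (2)}]
First let $\Gamma$ be straight. The map $\Theta$ of Lemma \ref{lem:forget} sends $(1,\emptyset)$ to $1\otimes u_\lambda$. As $\hA(\Gamma)$ is connected, the image of $\Theta$ is the connected component of this element. By Theorem \ref{thm:known} (2) and Lemma \ref{lem:connected}, that component is $\W\otimes B_\lambda$. The relation $\Theta(x)=\Theta(x')$ is stable, and so is equality. By Lemma \ref{lem:rigid} they coincide, so $\Theta$ is an isomorphism.

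For arbitrary $\Gamma$, we compose $\Theta$ with a sequence of quantum Yang-Baxter moves from $\Gamma$ to a straight chain. Two isomorphisms as in (1) differ by an automorphism of $\hA(\Gamma)$ which preserves initial elements. Such an automorphism is trivial, by Lemma \ref{lem:rigid}. This proves (1), (3), and Theorem \ref{thm:yb} (2). Part (2) holds for straight chains by Lemma \ref{lem:forget}, and it is preserved by the moves.

For (4), put $x':=(w,J')$ and $x'':=(w_{m'},J'')$, and let $b'$ and $b''$ be their images. The $p$-signature of $x'$ is a prefix of that of $x$, the $p$-signature of $x''$ is a suffix, and the two overlap in one letter. By (2), $x$ and $w\otimes b'\otimes b''$ have the same reduced signature. Moreover, $f_p$ acts on $w$, $b'$ or $b''$ according as $k=0$, $0<k\le m'$ or $k>m'$.

By (S2), the two parts of $f_px$ are $(f_px',x'')$, or $(x',f_px'')$, or $(f_px',f_px'')$. The last case occurs when the common letter is changed. That letter has index $0$ in $x''$, so $b''$ does not change. In all three cases, the map $x\mapsto w\otimes b'\otimes b''$ commutes with $f_p$. As it preserves string lengths, it also commutes with $e_p$. Its composite with $\Psi_\Gamma^{-1}$ is surjective by Lemma \ref{lem:connected}, and hence bijective by finiteness. So this map is $\Psi_\Gamma$, by (1).
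\end{proof}

\subsection{The missing arrows}

Let $\tilde e_p$ and $\tilde f_p$ be the operators on $\A(w,\Gamma)$ which correspond under $\psi_\Gamma$ to the crystal operators of $B_\lambda$. If $p$ is an ascent of $w$, they are given by Definition \ref{def:ops}, with the letter of index $0$ left out of the signature. This follows from \eqref{eq:WB}. To treat the descents, we construct maps which change $w$ and keep the element of $B_\lambda$.

\begin{definition}\label{def:T}
Let $i\in I$ and $x\in\A(w,\Gamma)$. Take $p_1,\ldots,p_N$ as in Lemma \ref{lem:straighten} for $S=\{i\}$, and write
\[
F_{p_N}\cdots F_{p_1}x=f_{p_N}^{n_N}\cdots f_{p_1}^{n_1}x=(w,K).
\]
If $H_{\alpha_i,0}$ is the wall $H_j$ of $\Gamma$, put $K':=K\triangle\{j\}$. If it is not a wall of $\Gamma$, put $K':=K$. Define
\[
T_ix:=e_{p_1}^{n_1}\cdots e_{p_N}^{n_N}(ws_i,K').
\]
\end{definition}

\begin{theorem}\label{thm:missing}
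Let $\Gamma$ be any $\lambda$-chain. Then $T_ix$ is a well-defined element of $\A(ws_i,\Gamma)$, and $\psi_\Gamma(T_ix)=\psi_\Gamma(x)$. Consequently, if $p$ is an ascent of $ws_{i_1}\cdots s_{i_n}$, then on $\A(w,\Gamma)$ we have
\[
\tilde f_p=T_{i_1}\cdots T_{i_n}\,\tilde f_p\,T_{i_n}\cdots T_{i_1},
\]
where the operator $\tilde f_p$ on the right is given by the signature rule. The same holds for $\tilde e_p$.
\end{theorem}

For $w=1$ and $p=0$, we may take any reduced word of the longest element of $W$. So the theorem realizes all the arrows which are missing in \cite{LL1}.

\begin{proof}
By Lemma \ref{lem:straighten}, the walls indexed by $K$ are parallel to $H_{\alpha_i,0}$. We first show that $(ws_i,K')$ is admissible, and that
\begin{equation}\label{eq:toggle}
\psi_\Gamma(ws_i,K')=\psi_\Gamma(w,K).
\end{equation}
Suppose that $H_{\alpha_i,0}=H_j$. This is the first wall of $\Gamma$ in its parallel class. So the two pairs have the same affine maps $g_n$ for $n\ge j$, and admissibility follows from Lemma \ref{lem:diamond} (3).

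Parallel walls occur in the same order in all $\lambda$-chains. Hence, by the characterization in Theorem \ref{thm:yb} (1), a quantum Yang-Baxter move preserves the set of folding walls when these are all parallel. So we may assume that $\Gamma$ is straight. Then $t_j=0$, and the two pairs have the same image under the forgetful map.

If $H_{\alpha_i,0}$ is not a wall, then $\inner{\lambda}{\alpha_i^\vee}=0$ and $K=K'=\emptyset$. Both sides of \eqref{eq:toggle} are then the straight path to $w\lambda$. This proves \eqref{eq:toggle}.

Now let $b:=\psi_\Gamma(x)$ and $b':=\psi_\Gamma(w,K)$. The reflection $s_i$ permutes $\Phi^+\setminus\Phi_{\{i\}}$. So $p_1,\ldots,p_N$ are also the colors of a closed walk at $ws_i$. Whenever $p$ is an ascent of $v$, we have
\[
f_p^{\max}(v\otimes b)=f_p^{\varphi_p(b)+1}(v\otimes b)=s_pv\otimes f_p^{\max}b,
\]
and the exponent does not depend on $v$. Hence the product $f_{p_N}^{n_N}\cdots f_{p_1}^{n_1}$, which takes $w\otimes b$ to $w\otimes b'$, also takes $ws_i\otimes b$ to $ws_i\otimes b'$. By \eqref{eq:toggle}, we get $\Psi_\Gamma(T_ix)=ws_i\otimes b$.
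\end{proof}

For some chains there is a much shorter rule. Call a $\lambda$-chain {\em standard} if it has the form $\Gamma_0\Gamma_+$, where $\Gamma_0$ goes from $-A_\circ$ to $A_\circ$, and so crosses exactly the hyperplanes through the origin. Such chains exist exactly when $\lambda$ is regular, and then every straight chain is standard. Let $q$ be the length of $\Gamma_0$. For $x=(w,J)$, put $x_+:=(w_q,J\setminus[q])\in\hA(\Gamma_+)$.

\begin{theorem}\label{thm:standard}
Let $\Gamma=\Gamma_0\Gamma_+$ be standard, and let $w\in W$. The map $x\mapsto x_+$ is a bijection $\A(w,\Gamma)\to\hA(\Gamma_+)$. For all $p$, it takes $\tilde e_p$ and $\tilde f_p$ to the operators $e_p$ and $f_p$ of Definition \ref{def:ops}. Thus $\hA(\Gamma_+)$ is isomorphic to the entire crystal $B_\lambda$.
\end{theorem}

\begin{proof}
Braid moves inside $\Gamma_+$ turn $\Gamma$ into a straight chain. The corresponding quantum Yang-Baxter moves involve only $x_+$, and the forgetful map depends only on the $g_j$ with $j\ge q$. Hence $\psi_\Gamma(x)$ depends only on $x_+$, and not on $w$. In particular, $x\mapsto x_+$ is injective on $\A(w,\Gamma)$.

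The path $\psi_\Gamma(x)$ has initial velocity $w_q\lambda$. The straight path to $v\lambda$ is in $B_\lambda$ for each $v\in W$, and $\lambda$ is regular. So every $v$ occurs as $w_q$ for some $x\in\A(w,\Gamma)$. Since the foldings in $\Gamma_0$ can be followed by any element of $\A(v,\Gamma_+)$, the map is surjective.

We obtain a bijection $\hA(\Gamma_+)\to B_\lambda$ which is independent of $w$. To check that it commutes with $e_p$ and $f_p$, we may therefore choose $w$ with ascent $p$. By Lemma \ref{lem:star} with $z=0$, the letters of positive index in the $p$-signature of $x$ consist of $(-+)^c$, followed by the whole $p$-signature of $x_+$. The claim now follows from Lemma \ref{lem:flip} (1).
\end{proof}

\begin{example}
We continue Example \ref{ex:running}. The letters of positive index are ${+}{-}{-}$, so $\tilde f_0x\ne\Bzero$, although $f_0x=\Bzero$. The braid move which reverses the walls $H_3,H_4,H_5$ gives a standard chain. It replaces the path $231\to213\to123$ by $231\to321\to123$, so $x$ becomes $(1,\{1,2,3,4\})$. Now $x_+=(321,\{4\})$ has $0$-signature ${+}{-}{-}$, and $f_0x_+=(123,\emptyset)$. Hence $\tilde f_0x=(1,\emptyset)$. This is the arrow which was found from tableaux in \cite[Example 4.9]{LL1}, and shown there to be out of reach of the original operators.
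\end{example}

\subsection{Main applications}

Let $B=B^{i_1,1}\otimes\cdots\otimes B^{i_k,1}$, and let $\Gamma=\Gamma^1\cdots\Gamma^k$, where $\Gamma^j$ is any $\omega_{i_j}$-chain. By Theorem \ref{thm:main} (4), the bijection $\psi_\Gamma:\A(1,\Gamma)\to B$ is computed one block at a time.

\begin{corollary}\label{cor:R}
Let $B'$ and $\Gamma'$ be obtained from $B$ and $\Gamma$ by the same permutation of the factors. Every sequence of quantum Yang-Baxter moves from $\Gamma$ to $\Gamma'$ induces the combinatorial $R$-matrix $B\to B'$. This holds in all affine types, whether or not the factors are perfect.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:yb} (2), the induced map is the identity of $B_\lambda$, that is, the unique crystal isomorphism $B\to B'$.
\end{proof}

We now turn to the energy. The {\em local energy} $\cH$ on a product of two factors \cite{KMN,NS08} vanishes on the product of the two elements $u_{\omega_i}$, and it is constant along the arrows of nonzero color. Along a $0$-arrow it increases by $1$ if $f_0$ acts on the left factor both before and after the $R$-matrix is applied. It decreases by $1$ if $f_0$ acts on the right factor both times, and otherwise it is unchanged.

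For $b=b_1\otimes\cdots\otimes b_k$ and $n\le j$, move the $j$th factor to position $n$ by $R$-matrices, and let $b_j^{(n)}$ be the resulting $n$th factor. We use the tail form of the {\em energy},
\[
D(b):=\sum_{n<j}\cH\big(b_n\otimes b_j^{(n+1)}\big)+\sum_j\cH\big(u_{\omega_{i_j}}\otimes b_j^{(1)}\big).
\]
In the untwisted types, the next result is due to \cite{LNSSS2} for lex chains, and to \cite{LL2} in general.

\begin{theorem}\label{thm:energy}
In every affine type, and for every $\lambda$-chain $\Gamma$, we have $D(\psi_\Gamma(x))=-\height(x)$ for all $x\in\A(1,\Gamma)$.
\end{theorem}

\begin{proof}
Let $x=(w,J)\in\hA(\Gamma)$, and put $Q(x):=\sum_{j\in J}\widetilde l_ja_j$. For $j\in J$ we have $g_j(\lambda)=g_{j-1}(\lambda)-\widetilde l_j\bar a_j$. So the image of $Q(x)$ in $V$ is $w\lambda-\mu(x)$. By Lemma \ref{lem:flip} (2), the difference $Q(f_px)-Q(x)$ is a multiple of $\ha_p$. The multiple can be read off in $V$, using Lemma \ref{lem:flip} (3). We find that
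\begin{equation}\label{eq:height}
\height(f_px)-\height(x)=\begin{cases}
\delta_{p,0}&\text{if $f_p$ keeps $w$,}\\
-\delta_{p,0}\,\inner{w\lambda}{\alpha_0^\vee}&\text{if $f_p$ changes $w$.}
\end{cases}
\end{equation}
By connectivity, the function $E:=\height\circ\Psi_\Gamma^{-1}$ on $\W\otimes B_\lambda$ does not depend on $\Gamma$. We claim that
\begin{equation}\label{eq:E}
E(w\otimes b)=\sum_jE\big(w\otimes b_j^{(1)}\big)-\sum_{n<j}\cH\big(b_n\otimes b_j^{(n+1)}\big).
\end{equation}
Both sides vanish at $1\otimes u_\lambda$. By Lemma \ref{lem:connected}, it suffices to compare their changes along an arrow of color $p$.

If $f_p$ acts on $w$, then by (S2) it acts on $w$ in each $w\otimes b_j^{(1)}$. The changes agree, because the second line of \eqref{eq:height} is linear in $\lambda$.

Suppose that $f_p$ acts on $b$. Whenever it changes $b_j^{(1)}$, we have $f_p(w\otimes b_j^{(1)})=w\otimes f_pb_j^{(1)}$, again by (S2). So nothing changes if $p\ne0$. Let $p=0$, and fix $j$. Put $\chi_n:=1$ if $f_0$ acts on the $j$th factor after it has been moved to position $n$, and $\chi_n:=0$ otherwise. Then $E(w\otimes b_j^{(1)})$ increases by $\chi_1$, and $\cH(b_n\otimes b_j^{(n+1)})$ increases by $\chi_n-\chi_{n+1}$. So the terms with this $j$ contribute $\chi_j$ to the change of the right side. Exactly one $j$ has $\chi_j=1$, and hence both sides increase by $1$. This proves \eqref{eq:E}.

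Finally, let $b\in B^{i,1}$ and $u:=u_{\omega_i}$. By Theorem \ref{thm:main} (4), the element $1\otimes u\otimes b$ comes from a pair with no foldings in the first block. So $E(1\otimes u\otimes b)=E(1\otimes b)$. The $R$-matrix of two equal factors is the identity, so \eqref{eq:E} gives $E(1\otimes b)=-\cH(u\otimes b)$. Substituting this in \eqref{eq:E}, with $w=1$, completes the proof.
\end{proof}

\section{The quantum alcove model in types \texorpdfstring{$A$ and $C$}{A and C}}

In types $A_{n-1}^{(1)}$ and $C_n^{(1)}$, the crystal $B^{k,1}$ is realized by Kashiwara-Nakashima columns of height $k$, and it remains connected when its $0$-arrows are removed. For a partition $\lambda$, the chain used in \cite[Section 4]{LL1} is the concatenation $\Gamma=\Gamma(\lambda_1')\Gamma(\lambda_2')\cdots$ of certain $\omega_k$-chains $\Gamma(k)$. The {\em sorted filling map} $\sfill$ of \cite{Len12} records one column for each block. We need only the following description of it.

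In type $A$, all the walls of $\Gamma(k)$ pass through the origin. The column of a block is the one with content $w_j\omega_k$, where $j$ is the last index of the block.

In type $C$, we have $\Gamma(k)=\Gamma_l(k)\Gamma_r(k)$. The walls of $\Gamma_l(k)$ pass through the origin, and those of $\Gamma_r(k)$ are the $H_{\varepsilon_i+\varepsilon_{i'},1}$ with $i<i'\le k$. The column of a block is recorded in split form. Its two halves have the contents $w_j\omega_k$, where $j$ is the last index of $\Gamma_l(k)$ and of $\Gamma(k)$, respectively.

It is proved in \cite{LL1} that $\sfill$ is an isomorphism from $\A(1,\Gamma)$ onto the dual Demazure subgraph of $B=\bigotimes_jB^{\lambda'_j,1}$. In type $C$ this property was not known to determine the map, and it was left open whether $\sfill$ agrees with the bijection given by quantum Yang-Baxter moves.

\begin{theorem}
In types $A_{n-1}^{(1)}$ and $C_n^{(1)}$, we have $\sfill=\psi_\Gamma$. Thus $\sfill$ is an isomorphism from $\A(1,\Gamma)$, with the operators $\tilde e_p$ and $\tilde f_p$, onto the entire affine crystal $B$. It coincides with the composite of any sequence of quantum Yang-Baxter moves from $\Gamma$ to a lex chain, followed by the forgetful map.
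\end{theorem}

\begin{proof}
Both maps are computed block by block, by Theorem \ref{thm:main} (4). So it suffices to compare them on $\A(w,\Gamma(k))$, for arbitrary $w$. The chain $\Gamma(k)$ is straight, with $t_j=0$ in type $A$ and $t_j\in\{0,\frac12\}$ in type $C$. The contents recorded by $\sfill(x)$ are the velocities of $\eta_x$. Hence $\sfill(x)$ depends only on $\psi_{\Gamma(k)}(x)$.

Since $\psi_{\Gamma(k)}$ maps $\A(1,\Gamma(k))$ onto $B^{k,1}$, we may assume that $w=1$. Both maps are then isomorphisms for the arrows of nonzero color, by \cite{LL1} and Theorem \ref{thm:main}. With these arrows, $B^{k,1}$ is a connected highest weight crystal, so the two maps coincide. The last assertion follows from Theorems \ref{thm:main} (3) and \ref{thm:yb} (2).
\end{proof}

\end{document}
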